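\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Symp}{Symp}
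\numberwithin{equation}{section}

\title{A Skolem--Mahler--Lech theorem for symplectic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed symplectic manifold whose Fukaya category is smooth and proper. We prove that, along the flow of any closed $1$-form, the times at which the Floer cohomology of two Lagrangians has rank at least $r$ form either the real line or a finite union of arithmetic progressions. In particular, for every $\phi$ symplectically isotopic to the identity, the rank of $HF(\phi^k(L),L')$ is periodic in $k$ outside a finite set. Earlier results of Kartal required $M$ to be monotone or $\phi$ to be generic. For an arbitrary symplectomorphism, we show that periodicity holds exactly when the ranks on a set of generators do not tend to infinity. The proof places all symplectic flows in one algebraic group over the Novikov field, and establishes a Mordell--Lang theorem for its real one-parameter subgroups.
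\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and the main results}
The zeros of a linear recurrence in characteristic zero form a finite union of arithmetic progressions, together with a finite set. Bell \cite{Bell} extended this theorem of Skolem, Mahler and Lech to orbits of automorphisms of affine varieties. Motivated by Bell's work and by a conjecture of Seidel, Kartal \cite{K1} studied the sequence
\[
k\longmapsto \dim HF(\phi^k(L),L'),\qquad \phi\in\Symp^0(M,\omega),
\]
on closed symplectic manifolds with smooth Fukaya category. He showed that it is constant outside a finite set in two situations. In the first, $M$ is monotone or negatively monotone and the generators satisfy a monotonicity condition \cite[Theorem 1.1]{K1}. In the second, $\pi_2(M)=0$ and the flux of $\phi$ is generic \cite[Theorem 1.9]{K1}. He later extended the first result from integer to real times \cite[Corollary 1.5]{K2}. In general the sequence need not be eventually constant, and the case of a non-generic $\phi$ on a non-monotone manifold was left open \cite[Remark 1.6]{K2}.

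We settle this case, and we do so for all real times. By a \emph{progression} we mean a set $a+\tau\bZ\subset\bR$ with $a\in\bR$ and $\tau\geq0$, so single points are progressions. Let $\phi_\alpha^t$ be the symplectic flow of a closed $1$-form $\alpha$.

\begin{thm}\label{thm:flow}
Suppose that Assumption \ref{ass} holds. For every closed $1$-form $\alpha$, all branes $L,L'$ and every integer $r$, the set
\[
\{t\in\bR:\ \dim_\Lambda HF(\phi_\alpha^t(L),L')\geq r\}
\]
is either $\bR$ or a finite, possibly empty, union of progressions.
\end{thm}

\begin{assump}\label{ass}
The Fukaya category of the closed symplectic manifold $(M,\omega)$ is split generated by finitely many branes $L_1,\dots,L_m$, and the full subcategory $\cF$ on these is homologically smooth. Floer theory is set up in one of the two frameworks of \cite{K1}: the one with $\pi_2(M)=0$ \cite[Assumption 1.10]{K1}, or the monotone one \cite[Assumption 1.2]{K1}. A \emph{brane} is a tautologically unobstructed Lagrangian brane as allowed there.
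\end{assump}

The choice of framework only serves to make the Floer theory in Section \ref{subsec:floer} available. For iterates we can allow any symplectomorphism, and we can say exactly when periodicity holds.

\begin{thm}\label{thm:iterates}
Suppose that Assumption \ref{ass} holds. Let $\phi$ be any symplectomorphism of $M$ (graded, if the branes are), and put $d_k=\sum_{i,j}\dim HF(\phi^k(L_i),L_j)$. Exactly one of the following is true.
\begin{enumerate}
\item $d_k\to\infty$ as $|k|\to\infty$.
\item There is $N\geq1$ such that, for all branes $L,L'$, the sequence $\dim HF(\phi^k(L),L')$ agrees with an $N$-periodic sequence for all but finitely many $k\in\bZ$.
\end{enumerate}
Every $\phi\in\Symp^0(M,\omega)$ satisfies (2).
\end{thm}

Three examples show the limits of these statements. The last two are worked out in Section \ref{sec:examples}.

\begin{exmp}
Infinite progressions occur, as in \cite[Example 1.8]{K1}. Translate the circle $L=\{x=0\}\subset\bR^2/\bZ^2$ in the $x$-direction. The rank of $HF(\phi^t(L),L)$ is $2$ for $t\in\bZ$ and $0$ otherwise.
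\end{exmp}

\begin{exmp}\label{ex:mappingtorus}
The smooth generating subcategory is needed. There is a closed aspherical symplectic $4$-manifold with a symplectic flow $\phi^t$ and a brane $L$ such that $\dim HF(\phi^k(L),L)=2|k|$ for all integers $k\neq0$.
\end{exmp}

\begin{exmp}\label{ex:fibonacci}
In case (1) of Theorem \ref{thm:iterates}, even the level sets of the rank can fail to be periodic. On the standard torus $T^8$ there are a linear symplectomorphism $\phi$ and linear Lagrangians $L,L'$ with
\[
\dim HF(\phi^k(L),L')=2\gcd(k,F_k)^2\qquad(k\geq1),
\]
where $F_k$ is the $k$-th Fibonacci number. The set of $k$ at which this rank equals $2$ is not eventually periodic.
\end{exmp}

In the monotone case the infinite progressions disappear. Our proof of this does not need the generators to be Bohr--Sommerfeld monotone.

\begin{thm}\label{thm:monotone}
Suppose that Assumption \ref{ass} holds and that $2c_1(M)=\kappa[\omega]$ with $\kappa\neq0$. Suppose also that each $L_i$, equipped with any complex local system of rank one, is split generated by $L_1,\dots,L_m$. Then $\dim HF(\phi_\alpha^t(L),L')$ is constant in $t\in\bR$ outside a finite set, for all $\alpha$, $L$ and $L'$.
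\end{thm}

The method also gives a bound that is uniform over the identity component.

\begin{cor}\label{cor:bounded}
Under Assumption \ref{ass}, for any branes $L,L'$, the dimension of $HF(\phi(L),L')$ is bounded independently of $\phi\in\Symp^0(M,\omega)$.
\end{cor}

We do not describe the jump loci in all of $H^1(M;\bR)$ at once, and we do not decide whether smoothness is needed when $M$ is monotone.

\subsection{Idea of the proof}
Fukaya's trick describes $\phi_\alpha^t$, for small $t$, by a family of bimodules whose structure constants are convergent series $\sum c_mT^{mt}$. We take this local description from \cite{K1}. The difficulty is to pass to large $t$. In \cite{K1} this is done by constructing a $p$-adic analytic action, which is where monotonicity or genericity enters. We use two different steps.

First, we show that the invertible bimodules which can be deformed to the diagonal form an algebraic group $G$ over the Novikov field. Semicontinuity bounds the size of all such bimodules, so they fit into one family of finite type. The group structure then comes from Weil's theorem in its model-theoretic form. For $\bZ$-graded categories, algebraicity of the autoequivalence group is due to To\"en and Vaqui\'e \cite{TV}; see also \cite{Ye}. We need the $\bZ/2\bZ$-graded case and give a direct proof. The idea of studying flux through algebraic families of objects is Seidel's \cite{Sflux}. For surfaces of genus at least two, the whole derived Picard group is computed in \cite{WZ}. This step, with the Skolem--Mahler--Lech theorem for algebraic groups, gives Theorem \ref{thm:iterates}.

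Second, the flow defines a homomorphism $\rho:\bR\to G(\Lambda)$, and we must describe the preimage of a closed subset. The usual Mordell--Lang theorem does not apply, since $\bR$ has infinite rank and $G$ need not be semi-abelian. We show instead that the points $\rho(t)$ satisfy a common system of differential equations for the derivation $T\,d/dT$. We then adapt the differential-algebraic proof of the Mordell--Lang conjecture over function fields, due to Buium \cite{Bu} and, in the form using a Gauss map, to Pillay and Ziegler \cite{PZ,Pi}. It reduces the problem to cyclic subgroups, affine groups, and abelian varieties defined over $\bC$. The shape of the series $\sum c_mT^{mt}$ controls the second case and excludes the third.

\subsection{Outline of the paper}
Section \ref{sec:background} states the results we quote. Section \ref{sec:families} constructs $G$, and Section \ref{sec:ML} treats one-parameter subgroups; neither uses symplectic geometry. Theorems \ref{thm:flow} and \ref{thm:iterates} and Corollary \ref{cor:bounded} are proved in Section \ref{sec:comparison}, and Theorem \ref{thm:monotone} in Section \ref{sec:monotone}. Section \ref{sec:examples} contains the examples, and Appendix \ref{app} the elementary facts about series.

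\subsection*{Guide to the notation and the conventions}
We work over the Novikov field
\[
\Lambda=\Big\{\sum a_iT^{r_i}: a_i\in\bC,\ r_i\in\bR,\ r_i\to\infty\Big\},
\]
which is algebraically closed and complete for the valuation $\val$. The statements we quote from \cite{K1} have rational coefficients, and we extend scalars. The derivation $\partial=T\,d/dT$ has field of constants $\bC$. Varieties are reduced and of finite type over $\Lambda$, and are identified with their $\Lambda$-points. An abelian variety is \emph{constant} if it is isomorphic to the base change of one over $\bC$. Gradings are reduced modulo $2$, tensor products of modules are derived, and $|X|=\dim_\Lambda H^*(X)$.

\section{Background on Fukaya categories and algebraic groups}\label{sec:background}

\subsection{Floer-theoretic input}\label{subsec:floer}
For a compact interval $I$ of positive length, let $\cO(I)$ be the ring of series $\sum_{m\in\bR}c_mz^m$ with $c_m\in\Lambda$ and $\val(c_m)+mt\to\infty$ uniformly for $t\in I$. Substituting $z^m=T^{mt}$ turns a series into a function of $t\in I$. By Lemma \ref{lem:series}, the function determines the series, and $\cO(I)$ is a domain. Let $\cO_{t_0}$ be the union of the rings $\cO(I)$ over the intervals with $t_0$ in their interior. The polynomial ring $\cO_{t_0}[t]$ consists of germs
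\[
\sum_m p_m(t)T^{mt},\qquad p_m\in\Lambda[t]\text{ of bounded degree}.
\]
It is closed under applying $\partial$ pointwise, since $\partial T^{mt}=mt\,T^{mt}$.

A brane $L$ defines perfect right and left $\cF$-modules $h_L$ and $h^L$, and
\begin{equation}\label{eq:hf}
HF(L,L')\cong H^*(h_{L'}\otimes_\cF h^L)
\end{equation}
by \cite[Lemma 2.11]{K1}. Hamiltonian isotopic branes define isomorphic modules. A symplectomorphism $\phi$ acts on the Fukaya category, so there is an invertible $\cF$-bimodule $\Phi$ with $h_L\otimes_\cF\Phi\simeq h_{\phi^{-1}(L)}$ for all $L$. Every element of $\Symp^0(M,\omega)$ is Hamiltonian isotopic to some $\phi_\alpha^1$ \cite[Section 10.2]{MS}.

\begin{prop}[Kartal]\label{prop:local}
For every closed $1$-form $\alpha$ there are $\epsilon>0$ and a perfect bimodule $\fM$ over $\cF\otimes\cO([-\epsilon,\epsilon])$ whose specializations $\fM_t$ at $z=T^t$ satisfy:
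\begin{enumerate}
\item $\fM_0$ is the diagonal, and $\fM_s\otimes_\cF\fM_t\simeq\fM_{s+t}$ for all sufficiently small $|s|,|t|$;
\item for each brane $L$, we have $h_L\otimes_\cF\fM_t\simeq h_{\phi_\alpha^t(L)}$ when $|t|$ is small, depending on $L$.
\end{enumerate}
\end{prop}

This is the family $\fM_\alpha^\Lambda$ of \cite[Definitions 3.3 and 5.10]{K1}. Part (1) is \cite[Lemmas 3.5 and 5.14]{K1}, and part (2) is \cite[Lemma 4.6]{K1}, which is used in both frameworks there. The family is defined over a Noetherian subring of finite global dimension \cite[Lemmas A.4 and B.2]{K1}, and it is perfect because $\cF$ is smooth; see the end of \cite[Appendix B]{K1}. These statements concern Novikov coefficients only. Genericity of $\alpha$ is used in \cite{K1} to embed the coefficients in a $p$-adic field, and plays no part in them.

\subsection{Algebraic groups}
We quote two results, valid over any algebraically closed field of characteristic zero. The first combines elimination of imaginaries with the theorem of Weil, van den Dries and Hrushovski that constructible groups are algebraic \cite[Sections 3.2 and 7.4]{Ma}.

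\begin{thm}\label{thm:weil}
Let $\pi$ be a surjection from a variety $S$ onto an abstract group $\Gamma$. If the set of $(s,s',s'')\in S^3$ with $\pi(s)\pi(s')=\pi(s'')$ is constructible, then $\Gamma$ has the structure of an algebraic group for which $\pi$ has constructible graph.
\end{thm}

In characteristic zero, a map of varieties with constructible graph is a morphism on a dense open set. By translation, a homomorphism of algebraic groups with constructible graph is a morphism.

\begin{thm}[{Cutkosky--Srinivas \cite[Theorem 7]{CS}}]\label{thm:CS}
If a cyclic subgroup is Zariski dense in a connected commutative algebraic group, then so is each of its infinite subsets.
\end{thm}

We use it as follows. Let $g$ be an element of an algebraic group, and let $N$ be the number of components of the closure of $\langle g\rangle$. Then $\langle g^N\rangle$ is dense in the identity component of this closure. Hence, for every closed set $Z$ and every residue class modulo $N$, the condition $g^k\in Z$ holds either for all $k$ in the class or for finitely many.

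\section{Families of bimodules and the derived Picard group}\label{sec:families}

Let $B$ be a smooth and proper $\bZ/2\bZ$-graded dg algebra over $\Lambda$, and let $B^e=B^{op}\otimes B$. We view $\bZ/2\bZ$-graded modules as modules over the associated $2$-periodic dg algebra, so the usual theory of perfect modules applies \cite{Ke}. We abbreviate $P\otimes_BP'$ to $PP'$. Let $\Pic(B)$ be the group of isomorphism classes of perfect bimodules that are invertible for this product.

\subsection{Bounded families}
Say that a module has \emph{length at most $\ell$} if it is a direct summand of an iterated cone of at most $\ell$ shifted free modules of rank one. By smoothness, the diagonal bimodule has length at most some $c$.

\begin{lem}\label{lem:size}
Let $P,P'$ be bimodules with finite-dimensional cohomology. Then $P$ has length at most $c^2|P|$, and $|PP'|\leq c|P||P'|$. If $P$ is invertible, then $|P^{-1}|\leq c|P||B|$.
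\end{lem}

\begin{proof}
Resolve both copies of the diagonal in $P\simeq BPB$. This exhibits $P$ as a summand of an iterated cone of $c^2$ shifts of $B\otimes H^*(P)\otimes B$. Resolving the diagonal in $PP'\simeq PBP'$ gives the second claim. In the same way, $P\simeq PB$ has length at most $c|P|$ as a right module. The last claim follows because $P^{-1}\simeq\RHom_B(P,B)$.
\end{proof}

\begin{defn}
A \emph{family} over an affine variety $S$ is a perfect module $\cP$ over $B^e\otimes\Lambda[S]$. Its derived fibre at $s\in S$ is denoted by $\cP_s$.
\end{defn}

Since $B$ is proper, the fibrewise product of two families is a family. Also, $\RHom$ between two families is a perfect complex over $\Lambda[S]$, whose formation commutes with base change. Both facts are clear for free modules and pass to cones and summands.

\begin{lem}\label{lem:families}
Let $\cP,\cP'$ be families over $S$.
\begin{enumerate}
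\item The functions $|\cP_s|$ and $|X\otimes_B\cP_s\otimes_BY|$, for perfect right and left modules $X,Y$, are upper semicontinuous in $s$.
\item The set of $s$ with $\cP_s\simeq\cP'_s$ is constructible.
\item For every $d$, there is a family having all bimodules with $|P|\leq d$ among its fibres.
\item The set of $s$ for which $\cP_s$ is invertible is constructible.
\item If $R$ is a commutative $\Lambda$-algebra, every perfect $B^e\otimes R$-module is defined over a finitely generated subalgebra of $R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each function is the fibre dimension of a perfect complex $C$ over $\Lambda[S]$. Write $C$ as the image of an idempotent $e$ on an iterated cone of free modules. The cone of $1-e$ is a finite free complex isomorphic to $C\oplus C[1]$. Its fibre dimension is its rank minus twice the rank of the differential, which is upper semicontinuous.

(2) By Noetherian induction and generic freeness, we may assume that the four $\RHom$ complexes between $\cP$ and $\cP'$ have free cohomology of finite rank over $\Lambda[S]$. Each is then quasi-isomorphic to its cohomology, so the cohomology commutes with passage to fibres. The existence of mutually inverse even classes at $s$ is now the solvability of a finite system of polynomial equations with coefficients in $\Lambda[S]$. Apply Chevalley's theorem.

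(3) Choose a finite-dimensional minimal $A_\infty$-model of $B^e$. By Lemma \ref{lem:size}, each such $P$ is the image of a homotopy idempotent on a twisted complex with at most $c^2d$ free terms. Fix the number and the parities of the terms. Consider triples consisting of a strictly triangular Maurer--Cartan element, a closed even endomorphism $e$ of the resulting twisted complex, and a primitive of $\mu^2(e,e)-e$. They are the solutions of finitely many polynomial equations in finitely many variables, so they form an affine variety. Over it we have a tautological twisted complex with a homotopy idempotent. The idempotent splits in the derived category \cite{BN}, and its image is a family. Take the disjoint union over the finitely many choices.

(4) The numbers $|\cP_s|$ are bounded. By Lemma \ref{lem:size} and (3), the inverses of all invertible fibres occur in one family $\cP''$ over some $S''$. The condition $\cP_s\cP''_{s''}\simeq B\simeq\cP''_{s''}\cP_s$ is constructible on $S\times S''$ by (2). Project to $S$.

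(5) The module is described by a triple as in (3), with finitely many coefficients in $R$.
\end{proof}

\subsection{The deformations of the diagonal}

\begin{defn}\label{defn:G}
Let $G=G(B)$ be the set of $\Phi\in\Pic(B)$ for which there is a family over an irreducible affine variety that has invertible fibres over a dense subset, and has both $B$ and $\Phi$ among its fibres.
\end{defn}

\begin{thm}\label{thm:group}
The set $G$ is a subgroup of $\Pic(B)$. It has a unique structure of algebraic group with the following property.
\begin{enumerate}
\item For every family $\cP$ over $S$, the set $\{(s,g)\in S\times G:\cP_s\simeq g\}$ is constructible.
\end{enumerate}
Moreover:
\begin{enumerate}\setcounter{enumi}{1}
\item For perfect $X,Y$, the function $g\mapsto|X\otimes_Bg\otimes_BY|$ is upper semicontinuous on $G$.
\item For every $d$, the elements $P\in\Pic(B)$ with $|P|\leq d$ lie in finitely many left cosets of $G$.
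\end{enumerate}
\end{thm}

\begin{proof}
Let $\cP$ over $S$ join $B$ to $\Phi$ as in Definition \ref{defn:G}. Then $\Phi^{-1}\cP$ joins $B$ to $\Phi^{-1}$. If $\cP'$ over $S'$ joins $B$ to $\Phi'$, then the product family over $S\times S'$ joins $B$ to $\Phi\Phi'$. So $G$ is a subgroup.

Both $\cP$ and $\Phi^{-1}\cP$ have $B$ as a fibre. Since $S$ is irreducible, Lemma \ref{lem:families}(1) gives a point $s$ such that $\cP_s$ is invertible, $|\cP_s|\leq|B|$ and $|\Phi^{-1}\cP_s|\leq|B|$. We have $\Phi=\cP_s(\Phi^{-1}\cP_s)^{-1}$, so Lemma \ref{lem:size} yields
\begin{equation}\label{eq:bound}
|\Phi|\leq c^2|B|^3\qquad\text{for all }\Phi\in G.
\end{equation}

Now take a family $\cP$ containing all bimodules with $|P|\leq d$. Partition its invertible locus into finitely many irreducible, affine, locally closed subsets $S_i$. If $s,s'\in S_i$, the family $\cP_s^{-1}\cP$ over $S_i$ shows that $\cP_s^{-1}\cP_{s'}\in G$. Thus the fibres over each $S_i$ lie in a single left coset of $G$, which proves (3).

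Take $d=c^2|B|^3$, and let $S^\circ$ be the disjoint union of those $S_i$ whose coset is $G$ itself. By \eqref{eq:bound}, the map $\pi:S^\circ\to G$, $s\mapsto\cP_s$, is surjective. By Lemma \ref{lem:families}(2) it satisfies the hypothesis of Theorem \ref{thm:weil}. Hence $G$ is an algebraic group and $\pi$ has constructible graph. Comparing an arbitrary family with the one over $S^\circ$, by Lemma \ref{lem:families}(2), gives (1). Two algebraic structures satisfying (1) are related by a group isomorphism with constructible graph, so they coincide.

For (2), generic smoothness gives a locally closed affine $S_1\subset S^\circ$ on which $\pi$ is a smooth morphism onto a nonempty open set $W\subset G$. For $g\in G$, the function in (2) pulls back under the open surjection $g\pi:S_1\to gW$ to an upper semicontinuous function, by Lemma \ref{lem:families}(1). It is therefore upper semicontinuous on $gW$, and these open sets cover $G$.
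\end{proof}

A Morita equivalence induces a correspondence of families that respects fibres and products. By uniqueness, the algebraic group $G(B)$ is thus Morita invariant. We will not need to know whether it is connected.

\section{One-parameter subgroups over the Novikov field}\label{sec:ML}

\begin{defn}
Let $A$ be an algebraic group over $\Lambda$. A homomorphism $\rho:\bR\to A$ is \emph{analytic} if there are $t_0\in\bR$ and an affine open set $W\subset A$ such that $\rho(t)\in W$ for $t$ near $t_0$, and $g\circ\rho\in\cO_{t_0}$ for all $g\in\Lambda[W]$.
\end{defn}

Translating $W$, we see that the condition then holds for every $t_0$. If $h\in\Lambda[W]$ does not vanish at $\rho(t_0)$, then $h\circ\rho$ is a unit in $\cO_{t_1}$ for $t_1\neq t_0$ near $t_0$, by Lemma \ref{lem:series}(2). So we may shrink $W$ to $\{h\neq0\}$ after moving $t_0$. It follows that the composite of $\rho$ with a homomorphism of algebraic groups is analytic. Likewise, $\rho$ is analytic as a map to the Zariski closure of its image. This closure is commutative, and it is connected because $\bR$ is divisible.

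\begin{thm}\label{thm:ML}
Let $\rho:\bR\to A$ be analytic and let $Z\subset A$ be closed. Then $\rho^{-1}(Z)$ is either $\bR$ or a finite union of progressions. If the maximal abelian variety quotient of the identity component of $A$ is constant, then $\rho^{-1}(Z)$ is either $\bR$ or finite.
\end{thm}

Commutative groups are written additively for the rest of this section.

\subsection{Affine groups and constant abelian varieties}

\begin{lem}\label{lem:affine}
Let $A$ be a connected commutative affine group and $\rho:\bR\to A$ a homomorphism with dense image. Suppose that the germ at $0$ of $g\circ\rho$ lies in $\cO_0[t]$ for every $g\in\Lambda[A]$. Then $\rho^{-1}(Z)$ is finite for every closed $Z\subsetneq A$.
\end{lem}

\begin{proof}
We have $A\cong\bG_m^a\times\bG_a^b$. By Lemma \ref{lem:series}(4), each coordinate of $\rho$ has the form $T^{mt}$ or $\lambda t$, with $m\in\bR$ and $\lambda\in\Lambda$. A nonzero regular function vanishing on $Z$ therefore pulls back to a finite sum $\sum p_m(t)T^{mt}$, which is nonzero by density. Apply Lemma \ref{lem:series}(3).
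\end{proof}

\begin{lem}\label{lem:constant}
Every analytic homomorphism from $\bR$ to a constant abelian variety $Q$ is trivial.
\end{lem}

\begin{proof}
Fix a projective embedding of $Q$ defined over $\bC$. On some interval $I$, the point $\rho(t)$ has homogeneous coordinates in $\cO(I)$. By Lemma \ref{lem:series}(2), we can shrink $I$ so that each nonzero coordinate has one strictly dominant term throughout $I$. The valuations of these terms are affine functions of $t$. Shrinking again, we arrange that any two of them are either identical or nowhere equal on $I$. Divide by a coordinate of least valuation. The resulting affine coordinates have the form
\[
x_i(\rho(t))=b_i+y_i(t),\qquad b_i\in\bC,\quad y_i\in\cO(I),
\]
where all terms of $y_i$ have valuation at least some $\delta>0$ on $I$. So $\rho(I)$ lies in the residue disc of the point $b=(b_i)\in Q(\bC)$.

The formal logarithm is an injective homomorphism on the residue disc of $0$. On the residue disc of $b$, the map $p\mapsto\log(p-b)$ is given by power series with complex coefficients in the $x_i-b_i$. Hence the components of $f(t)=\log(\rho(t)-b)$ belong to $\cO(I)$. The difference $f(t+s)-f(t)=\log\rho(s)$ does not depend on $t$. By Lemma \ref{lem:series}(4), the components of $f$ are polynomials in $t$. Since they lie in $\cO(I)$, they are constant by uniqueness of expansions. So $\rho$ is constant on $I$, and therefore trivial.
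\end{proof}

\subsection{Differential equations for a flow}
Let $A$ be connected and commutative, and let $\rho:\bR\to A$ be analytic with dense image.

\begin{lem}\label{lem:prolong}
There are a connected commutative group $A'$, a surjection $A'\to A$ with unipotent kernel, and a homomorphism $\rho':\bR\to A'$ that lifts $\rho$ and has dense image, with the following properties.
\begin{enumerate}
\item There is an affine open set $W'\subset A'$ such that $\rho'(t)\in W'$ for small $|t|$, and $g\circ\rho'\in\cO_0[t]$ for all $g\in\Lambda[W']$.
\item The structure sheaf of $A'$ has a derivation $D$ extending $\partial$ such that
\begin{equation}\label{eq:horizontal}
(Dg)(\rho'(t))=\partial\big(g(\rho'(t))\big)
\end{equation}
whenever $g$ is regular at $\rho'(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the prolongations $A^{(n)}$ of $A$, as in \cite{Bu}. The points of $A^{(n)}$ with values in a $\Lambda$-algebra $R$ are the points of $A$ with values in $R[w]/(w^{n+1})$, where $a\in\Lambda$ acts as $\sum_j\partial^j(a)w^j/j!$. These are commutative algebraic groups with $A^{(0)}=A$, and the projections $A^{(n+1)}\to A^{(n)}$ have unipotent kernels. There are compatible homomorphisms of abstract groups $\nabla_n:A(\Lambda)\to A^{(n)}(\Lambda)$. The part of $A^{(n)}$ over an affine open set with coordinates $x_i$ is affine. It has coordinates $x_i^{(j)}$, $0\leq j\leq n$, satisfying $x_i^{(j)}(\nabla_np)=\partial^j(x_i(p))$.

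Let $\rho_n=\nabla_n\circ\rho$, and let $A_n$ be the Zariski closure of $\rho_n(\bR)$. It is a connected group, and $A_{n+1}\to A_n$ is surjective with unipotent kernel. Each pair $(A_n,\rho_n)$ satisfies (1), because $\cO_0[t]$ is closed under $\partial$.

We claim that $\dim A_n$ is bounded. If $\psi:A_n\to\bG_a$ is a homomorphism, then $\psi(\rho_n(t))=\lambda t$ for some $\lambda\in\Lambda$, by Lemma \ref{lem:series}(4). By density, $\lambda$ determines $\psi$. So $\dim\Hom(A_n,\bG_a)\leq1$. Let $U_n$ be the largest unipotent subgroup of $A_n$. It is a vector group, and $\bar A=A_n/U_n$ is a semi-abelian variety independent of $n$. Consider the exact sequence
\[
\Hom(A_n,\bG_a)\longrightarrow\Hom(U_n,\bG_a)\longrightarrow\Ext^1(\bar A,\bG_a).
\]
The dimension of the last term is that of the abelian quotient of $\bar A$ \cite[Chapter VII]{Se}. Hence $\dim U_n\leq1+\dim\bar A$, which proves the claim.

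Choose $n$ with $\dim A_{n+1}=\dim A_n$. A finite unipotent group in characteristic zero is trivial, so $A_{n+1}\to A_n$ is an isomorphism. Put $A'=A_n$ and $\rho'=\rho_n$. The functions $x_i^{(n+1)}$ are now regular on the corresponding chart of $A'$. For a polynomial $g$ in the $x_i^{(j)}$ with $j\leq n$, define $Dg$ by the Leibniz rule, with $D|_\Lambda=\partial$ and $Dx_i^{(j)}=x_i^{(j+1)}$. Then \eqref{eq:horizontal} holds. As $\rho'(\bR)$ is dense, this equation shows that $Dg$ depends only on the function $g$ on the chart, and that the definitions on different charts agree.
\end{proof}

\begin{lem}\label{lem:cyclic}
If $H\subsetneq A'$ is an algebraic subgroup, then $\rho'^{-1}(H)=\tau\bZ$ for some $\tau\geq0$.
\end{lem}

\begin{proof}
As $\delta\to0$, the Zariski closures of $\rho'((-\delta,\delta))$ stabilize to a closed set $C$ with $C+C\subset C$. This set contains $\rho'(\bR)$, so $C=A'$. A nonzero function on $W'$ that vanishes on $H\cap W'$ thus pulls back to a nonzero element of $\cO_0[t]$. By Lemma \ref{lem:series}(1), $0$ is isolated in the subgroup $\rho'^{-1}(H)$ of $\bR$.
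\end{proof}

\begin{prop}\label{prop:gauss}
Let $J\subset\bR$, and suppose that the Zariski closure $Z'$ of $\rho'(J)$ is irreducible and different from $A'$. Then $J$ is finite or is contained in a progression.
\end{prop}

\begin{proof}
If $Z'$ lies in a coset of a proper algebraic subgroup, then $J$ lies in a progression by Lemma \ref{lem:cyclic}. Assume that it does not. Let $H$ be the stabilizer of $Z'$ under translation, and let $Q$ be the maximal abelian variety quotient of $A'/H$. We first show that $Q$ is constant, following the method of \cite{PZ,Pi}.

Let $\fm$ be the maximal ideal of the local ring $\cO_{A',0}$, and put $V_n=\cO_{A',0}/\fm^n$. For a smooth point $p$ of $Z'$, let $\gamma_n(p)\subset V_n$ be the image of the ideal of $Z'-p$. This defines a morphism from the smooth locus $Z'_{sm}$ to a Grassmannian of subspaces of $V_n$. Since $Z'$ is irreducible, we have $\gamma_n(p)=\gamma_n(q)$ for all $n$ exactly when $Z'-p=Z'-q$, that is, when $p-q\in H$. The conditions $\gamma_n(p)=\gamma_n(q)$ define a decreasing chain of closed subsets of $Z'_{sm}\times Z'_{sm}$, so a single large $n$ suffices. Fix such an $n$. Then $\gamma_n$ induces an injective morphism on $Z'_{sm}/H$. In characteristic zero this makes $Z'/H$ birational to the closure $Y$ of the image of $\gamma_n$.

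By \eqref{eq:horizontal}, $D$ preserves the ideal of the Zariski closure of any subset of $\rho'(\bR)$. In particular it preserves $\fm$, so $V_n$ is a finite-dimensional differential module over $(\Lambda,\partial)$. If $t\in J$ and $p=\rho'(t)$, then $Z'-p$ is the closure of $\rho'(J-t)$. Hence $\gamma_n(p)$ is $D$-stable whenever such a $p$ is smooth. These subspaces are dense in $Y$.

Let $\Omega$ be the algebraic closure of a Picard--Vessiot field for $V_n$ \cite[Chapter 1]{PS}. Its constants are $\bC$, and $V_n\otimes_\Lambda\Omega$ has a basis killed by $D$. In this basis, the reduced row echelon matrix of a $D$-stable subspace has constant entries. Indeed, the derivative of a row lies in the subspace and vanishes in all pivot positions, so it is zero. Thus $Y_\Omega$ is the closure of a set of $\bC$-points of the Grassmannian, and $Y_\Omega=(Y_0)_\Omega$ for an irreducible complex variety $Y_0$.

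We obtain a rational map $(Y_0)_\Omega\dashrightarrow Q_\Omega$. By our assumption on $Z'$, its image lies in no coset of a proper abelian subvariety. So $Q_\Omega$ is a quotient of the base change of the Albanese variety of a smooth projective model of $Y_0$. By Chow's theorem, homomorphisms, abelian subvarieties and quotients of abelian varieties do not change under an extension of algebraically closed fields of characteristic zero \cite{Co}. Applied to $\bC\subset\Omega$, this shows that $Q_\Omega$ is defined over $\bC$. Applied to $\Lambda\subset\Omega$, it then shows that $Q$ is constant.

The map $A'\to Q$ kills the unipotent kernel of $A'\to A$. The induced homomorphism $\bR\to Q$ therefore factors through $\rho$ and is analytic. It has dense image, and it is trivial by Lemma \ref{lem:constant}. So $Q=0$, and $A'/H$ is affine. By Lemma \ref{lem:prolong}(1), we can apply Lemma \ref{lem:affine} to $Z'/H\subsetneq A'/H$. Hence $J$ is finite.
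\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ML}]
Under the hypothesis of the second assertion, Lemma \ref{lem:constant} shows that the closure of $\rho(\bR)$ is affine. That assertion then follows from Lemma \ref{lem:affine}.

For the first, replace $A$ by the closure of $\rho(\bR)$, and assume that $Z\subsetneq A$. Put $J=\rho^{-1}(Z)$. Each irreducible component $Z'$ of the closure of $\rho'(J)$ is the closure of $\rho'(J)\cap Z'$. It differs from $A'$ because it maps into $Z$. By Proposition \ref{prop:gauss}, $J$ is contained in finitely many progressions. Let $a+\tau\bZ$ be one of them, with $\tau>0$. By Theorem \ref{thm:CS}, the set of $k$ with $k\rho(\tau)\in Z-\rho(a)$ is a finite union of residue classes and single points. Hence $J\cap(a+\tau\bZ)$ is a finite union of progressions.
\end{proof}

\section{Comparison with the flow and proofs of Theorems \ref{thm:flow} and \ref{thm:iterates}}\label{sec:comparison}

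Let $B$ be a dg model of the $A_\infty$-algebra $\bigoplus_{i,j}\cF(L_i,L_j)$. It is smooth and proper. We identify modules and bimodules over $\cF$ with those over $B$, and put $G=G(B)$.

\begin{prop}\label{prop:rho}
For every closed $1$-form $\alpha$, there is an analytic homomorphism $\rho:\bR\to G$ such that $h_L\otimes_B\rho(t)\simeq h_{\phi_\alpha^t(L)}$ for all branes $L$ and all $t\in\bR$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:local}(1), the map $t\mapsto\fM_t$ is a local homomorphism to $\Pic(B)$. It extends to a homomorphism on $\bR$, given by $\rho(t)=(\fM_{t/n})^n$ for large $n$. Apply Proposition \ref{prop:local}(2) to the brane $\phi_\alpha^{t_0}(L)$. It shows that the isomorphism class of $h_{\phi_\alpha^t(L)}\otimes_B\rho(-t)$ is constant for $t$ near $t_0$. As $t_0$ is arbitrary, this class is constant on $\bR$, and equals that of $h_L$.

By Lemma \ref{lem:families}(5), $\fM$ is defined over a finitely generated subalgebra $R$ of the domain $\cO([-\epsilon,\epsilon])$. It thus gives a family over the irreducible variety $S=\operatorname{Spec}R$. Evaluation at $t$ defines a point $s(t)\in S$ with fibre $\fM_t$. For every small $\delta>0$, the points $s(t)$ with $|t|<\delta$ are dense in $S$, by Lemma \ref{lem:series}(1). Their fibres are invertible, and the fibre at $s(0)$ is the diagonal. Hence $\rho(t)\in G$ for small $|t|$, and so for all $t$.

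By Theorem \ref{thm:group}(1), the locus in $S$ where the fibre lies in $G$ is constructible. It is dense, and the map from it to $G$ has constructible graph. So there is a nonzero $h\in R$ such that this map restricts to a morphism from $\{h\neq0\}$ to an affine open set $W\subset G$. By Lemma \ref{lem:series}(2), $h$ is a unit in $\cO_{t_1}$ for small $t_1\neq0$. Near such a $t_1$ we have $\rho(t)\in W$, and functions on $W$ pull back to $R[h^{-1}]\subset\cO_{t_1}$. Thus $\rho$ is analytic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow} and Corollary \ref{cor:bounded}]
Put $f(g)=|h_{L'}\otimes_Bg\otimes_Bh^L|$ for $g\in G$. By \eqref{eq:hf} and Proposition \ref{prop:rho},
\begin{equation}\label{eq:rank}
\dim HF(\phi_\alpha^t(L),L')=\dim HF(L,\phi_\alpha^{-t}(L'))=f(\rho(t)^{-1}).
\end{equation}
The set $Z=\{g\in G:f(g^{-1})\geq r\}$ is closed by Theorem \ref{thm:group}(2). Theorem \ref{thm:flow} now follows from Theorem \ref{thm:ML}.

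The function $f$ does not depend on $\alpha$. It is upper semicontinuous on a Noetherian space, so it is bounded. Since each element of $\Symp^0(M,\omega)$ is Hamiltonian isotopic to some $\phi_\alpha^1$, the corollary follows from \eqref{eq:rank}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iterates}]
Alternative (2) implies that $d_k$ is bounded, so the alternatives exclude each other. Let $\Phi$ be the bimodule attached to $\phi$ in Section \ref{subsec:floer}. Then
\[
\dim HF(\phi^k(L),L')=|h_{L'}\otimes_B\Phi^k\otimes_Bh^L|,\qquad d_k=|\Phi^k|.
\]
If (1) fails, then $|\Phi^k|$ is bounded along an infinite set of integers. By Theorem \ref{thm:group}(3), two of these powers lie in the same coset of $G$. So $g=\Phi^n$ belongs to $G$ for some $n\geq1$.

Let $N'$ be the number of components of the closure of $\langle g\rangle$. For each $0\leq j<n$, the function
\[
x\longmapsto|(h_{L'}\otimes_B\Phi^j)\otimes_Bx\otimes_Bh^L|
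\]
is upper semicontinuous on $G$, and takes finitely many values. Apply Theorem \ref{thm:CS} to its superlevel sets. On each residue class of $l$ modulo $N'$, its value at $g^l$ is then constant with finitely many exceptions. This gives (2) with $N=nN'$, which does not depend on $L,L'$. Finally, if $\phi\in\Symp^0(M,\omega)$, then $d_k$ is bounded by Corollary \ref{cor:bounded}.
\end{proof}

\section{The monotone case and the proof of Theorem \ref{thm:monotone}}\label{sec:monotone}

Assume the hypotheses of Theorem \ref{thm:monotone}. For $c\in\bR$, let $\sigma_c$ be the automorphism of $\Lambda$ given by
\[
\sigma_c\Big(\sum a_iT^{r_i}\Big)=\sum a_ie^{c\kappa r_i}T^{r_i}.
\]

\begin{lem}\label{lem:sigma}
For every $c$, the base change $\sigma_c^*G$ is isomorphic to $G$ as an algebraic group.
\end{lem}

\begin{proof}
Choose a unitary connection on $(\det_\bC TM)^{\otimes2}$ with Chern form $\kappa\omega$. Along $L_i$ this bundle has a canonical unit section, whose covariant derivative is given by a closed real $1$-form $\eta_i$. Let $u$ be a rigid disc contributing to $\mu^k$, with inputs $x_1,\dots,x_k$, output $y$ and area $\omega(u)$. The index of its linearized operator, with the domain fixed, is $2-k$. Express the Maslov term in the index formula \cite[Section 11]{Sbook} through the curvature and the boundary phase. With a suitable sign and normalization of the $\eta_i$, this gives
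\begin{equation}\label{eq:index}
\kappa\,\omega(u)=2-k+\sum_{j=1}^k\iota(x_j)-\iota(y)+\int_{\partial u}\eta.
\end{equation}
Here $\iota$ is a real number depending only on the generator, and $\eta$ stands for $\eta_i$ on the part of the boundary that lies on $L_i$. For pearly trees, $\omega(u)$ is the total area, and the gradient segments contribute nothing to the integral.

Let $L_i^c$ be $L_i$ with the rank one local system of holonomy $\exp(c\oint\eta_i)$, and let $\cF_c$ be the full subcategory on $L_1^c,\dots,L_m^c$. The automorphism $\sigma_c$ multiplies the contribution of $u$ by $e^{c\kappa\omega(u)}$. By \eqref{eq:index}, after rescaling the generators, $\sigma_c^*\cF$ is the category $\cF_c$ with $\mu^k$ multiplied by $e^{c(2-k)}$.

On a dg model, this last operation multiplies the differential by $e^c$ and leaves the product unchanged. Doing the same to all modules gives a bijection that respects quasi-isomorphisms, perfectness, tensor products and fibres. The operation therefore changes neither split generation nor the algebraic group of Theorem \ref{thm:group}. Hence
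\[
\sigma_c^*G\cong G(\sigma_c^*\cF)\cong G(\cF_c).
\]

It remains to see that $\cF_c$ is Morita equivalent to $\cF$. By hypothesis, the $L_j$ split generate each $L_i^c$ and each $L_i^{-c}$. The same use of \eqref{eq:index} shows that $\sigma_c$ takes $L_i^{c'}$ to $L_i^{c'+c}$, up to the rescalings above. Applying it to the statement about $L_i^{-c}$, we find that the $L_j^c$ split generate each $L_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
Let $Q$ be the maximal abelian variety quotient of the identity component of $G$. By Lemma \ref{lem:sigma}, $\sigma_c^*Q\cong Q$ for all $c$. Choose a polarization of $Q$ and a level structure of large level. They define a $\Lambda$-point $x$ of a fine moduli scheme over $\bC$ \cite[Chapter 7]{MFK}. There are only countably many polarizations and level structures on $Q$, so the orbit $\{\sigma_c(x):c\in\bR\}$ is countable. Every element of $\Lambda\setminus\bC$ has an uncountable orbit, because $\kappa\neq0$. Thus the coordinates of $x$, in an affine chart defined over $\bC$, are complex numbers, and $Q$ is constant.

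By \eqref{eq:rank} and the second assertion of Theorem \ref{thm:ML}, the set of times at which the rank exceeds its minimum is finite.
\end{proof}

\begin{rk}
The proof uses only the local systems defined by the $\eta_i$. Under the conditions on the generators in \cite[Assumption 1.2]{K1}, the connection can be chosen so that all $\eta_i$ are exact. These local systems are then trivial, and the argument recovers \cite[Theorem 1.1]{K1} and its real-time version.
\end{rk}

\section{Examples}\label{sec:examples}

\subsection{A mapping torus}
We verify Example \ref{ex:mappingtorus}. The use of symplectic mapping tori to relate flux to mapping classes is taken from \cite{Sflux}. Let $\Sigma$ be a surface of genus two, $K\subset\Sigma$ a non-separating simple closed curve, and $f$ the Dehn twist about a curve meeting $K$ once. Put
\[
M=(\bR\times S^1\times\Sigma)\big/\big((s+1,\theta,x)\sim(s,\theta,f(x))\big),\qquad\omega=ds\wedge d\theta+\omega_\Sigma.
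\]
This manifold is aspherical. The Lagrangian torus $L=\{0\}\times S^1\times K$ is $\pi_1$-injective, so it bounds no non-constant holomorphic disc. Translation in $s$ is a symplectic flow $\phi^t$, and $\phi^k(L)=\{0\}\times S^1\times f^k(K)$.

Every Floer strip for $(\phi^k(L),L)$ lifts to $\bR\times S^1\times\Sigma$ with boundary on the lifts at $s=0$. The K\"unneth formula therefore gives
\[
HF(\phi^k(L),L)\cong H^*(S^1;\Lambda)\otimes HF(f^k(K),K).
\]
For $k\neq0$, the two curves can be arranged to meet in $|k|$ points of the same sign, so the rank is $2|k|$. The conclusions of Theorem \ref{thm:flow} and Corollary \ref{cor:bounded}, and the last assertion of Theorem \ref{thm:iterates}, all fail on $M$.

\subsection{A linear map of the eight-torus}
We verify Example \ref{ex:fibonacci}. Let $M=T^4\times T^4$ with $\omega=\sum dx_i\wedge dy_i$. Its Fukaya category of graded, strictly unobstructed branes is identified with the derived category of an abelian variety in \cite[Corollary 1.4]{AS}; the computation below does not depend on this. Put
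\[
P=\begin{pmatrix}1&0\\1&1\end{pmatrix}\oplus\begin{pmatrix}0&1\\1&1\end{pmatrix},\qquad\phi(x,y)=(Px,(P^{\top})^{-1}y),\qquad v_k=(1,k,F_k,F_{k+1}),
\]
so that $v_k=P^kv_0$. Consider the Lagrangian tori
\[
L=\{x\in\bR v_0,\ y\cdot v_0=0\},\qquad L'=\{x_2=x_3=y_1=y_4=0\},
\]
with their translation-invariant spin structures. Then $\phi^k(L)$ is given by replacing $v_0$ with $v_k$.

Let $k\geq1$ and $d=\gcd(k,F_k)$. A point of $\phi^k(L)\cap L'$ has $x=\theta v_k$ with $k\theta=F_k\theta=0$ in $\bR/\bZ$, and satisfies $ky_2+F_ky_3=0$. So the intersection is clean and consists of $d^2$ circles. They lie in distinct components of the space of paths between the two Lagrangians, as one sees in the universal cover. The action functional is single-valued on these components, and the orientation local systems are trivial by translation invariance. By the Morse--Bott computation \cite{Po}, each circle contributes $H^*(S^1;\Lambda)$. The rank is therefore $2d^2$.

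Fix $N\geq1$. For a prime $p\neq5$ we have $F_p\equiv\pm1\pmod p$. By Dirichlet's theorem, the rank is thus $2$ for infinitely many $k\equiv1\pmod N$. On the other hand, the numbers $F_q$ with $q$ prime are pairwise coprime, so there is a prime $q\geq3$ with $qF_q$ coprime to $N$. If $qF_q$ divides $k$, then $F_q$ divides both $k$ and $F_k$. So the rank also exceeds $2$ for infinitely many $k\equiv1\pmod N$. Hence no $N$ is an eventual period of the level set.

\appendix
\section{Exponential series over the Novikov field}\label{app}

\begin{lem}\label{lem:series}
Let $F=\sum_mp_m(t)T^{mt}$ be an element of $\cO_{t_0}[t]$ in which some $p_m$ is nonzero.
\begin{enumerate}
\item $F$ has no zeros in some punctured neighbourhood of $t_0$. In particular, the expansion of a germ is unique.
\item Suppose that $F\in\cO_{t_0}$. Every $t_1\neq t_0$ close to $t_0$ has a neighbourhood on which $F=\lambda T^{mt}(1+F_1)$, where $\lambda\in\Lambda^*$ and all terms of $F_1$ have valuation at least some $\delta>0$. In particular, $F$ is a unit in $\cO_{t_1}$.
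\item If the sum is finite, then $F$ has finitely many zeros in $\bR$.
\item If $F(t+s)-F(t)$ is independent of $t$ for each small $s$, then $F$ is a polynomial in $t$ of degree at most one. A homomorphism $\bR\to\bG_a$ whose germ lies in $\cO_0[t]$ has the form $\lambda t$. A homomorphism $\bR\to\bG_m$ whose germ lies in $\cO_0[t]$ has the form $T^{mt}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p_m\neq0$, let $v_m$ be the least valuation of a coefficient of $p_m$. For real $t$ we have $\val p_m(t)\geq v_m$. Equality holds unless $t$ is one of the finitely many roots of the complex polynomial obtained by reducing $T^{-v_m}p_m$.

On a small interval about $t_0$, only finitely many of the lines $v_m+mt$ go below any given height. These lines have distinct slopes. So on each side of $t_0$, and close enough to it, one line lies strictly below all the others. The corresponding term of $F$ is strictly dominant, except at finitely many $t$. This proves (1). When the $p_m$ are constants there are no exceptions, and the gap to the other lines is bounded below near $t_1$. This proves (2), the inverse being given by a geometric series. For (3), note that finitely many lines with distinct slopes cross at only finitely many points.

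For (4), fix a small $s\neq0$ and compare expansions in $t$. For $m\neq0$ we get $p_m(t+s)T^{ms}=p_m(t)$. Comparing leading coefficients gives $p_m=0$. Thus $F=p_0$, and its degree is at most one. A homomorphism on $\bR$ is determined by its germ, so the claim for $\bG_a$ follows. For $\bG_m$, the equation $F(t+s)=F(s)F(t)$ gives $p_m(t+s)T^{ms}=F(s)p_m(t)$. Choose $m$ with $p_m\neq0$. Comparing leading coefficients gives $F(s)=T^{ms}$ for all small $s$, and hence for all $s$.
\end{proof}

\end{document}
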